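\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\ke}{\tilde{e}}
\newcommand*{\kf}{\tilde{f}}
\newcommand*{\plac}{{\mathsf{plac}}}
\newcommand*{\hypo}{{\mathsf{hypo}}}
\newcommand*{\sylv}{{\mathsf{sylv}}}
\newcommand*{\baxt}{{\mathsf{baxt}}}
\newcommand*{\twin}{{\mathsf{twin}}}
\newcommand*{\pc}{\equiv_\plac}
\newcommand*{\tc}{\equiv_\twin}
\newcommand*{\PP}{\mathrm{P}}
\newcommand*{\QQ}{\mathrm{Q}}
\newcommand*{\LL}{\mathrm{L}}
\newcommand*{\RR}{\mathrm{R}}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\evac}{evac}
\DeclareMathOperator{\Des}{Des}

\begin{document}

\title[Crystals and twin fillings]{Crystals and twin fillings: Kashiwara
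operators, shape-preserving isomorphisms, and a plactic analogue of the
Baxter monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cain and Malheiro obtained the sylvester and Baxter monoids from
shape-preserving isomorphisms between components of the quasi-crystal graph,
and asked which monoids arise when the full crystal graph is used instead.
This paper answers their question. The sylvester and Baxter shapes both give
rise to the same new monoid, whose elements are pairs of fillings of a Young
diagram. The monoid is described by an insertion algorithm and by defining
relations, and the isomorphisms that define it are exactly those that permute
positions uniformly. For a diagram with $r$ rows it suffices to test shapes on
words over $r+1$ symbols, and this bound is optimal. More generally, every
abstract shape compatible with restriction to intervals yields either the
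plactic congruence or a refinement of the new congruence, and continuum many
refinements occur. Shapes that are invariant under the Kashiwara operators
yield exactly three congruences.
\end{abstract}

\maketitle

\section{Introduction}

The Kashiwara operators \cite{kashiwara} make the set of words over an ordered
alphabet into a labelled digraph, the crystal graph. Two words represent the
same element of the plactic monoid, the monoid of Young tableaux, precisely
when an isomorphism between connected components of this graph carries one to
the other \cite[ch.~5]{lothaire}. Cain and Malheiro \cite{cm_hypo} found a
subgraph, the quasi-crystal graph, that plays the same role for the hypoplactic
monoid. They then showed that if isomorphisms between quasi-crystal components
are required to preserve a suitable `shape', one obtains the sylvester monoid
of binary search trees \cite{hnt} or the Baxter monoid of pairs of twin binary
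search trees \cite{giraudo}. This is the main result of \cite{cm_trees}
(Propositions~6.2 and~7.2).

There are thus two choices to be made, and three of the four outcomes were
known:
\[
\begin{array}{l|cc}
 & \text{all isomorphisms} & \text{shape-preserving ones}\\ \hline
\text{quasi-crystal graph} & \hypo & \sylv,\ \baxt\\
\text{crystal graph} & \plac & ?
\end{array}
\]
The fourth is posed as a question in \cite[\S~8.3]{cm_trees}. The argument for
quasi-crystals does not carry over. It rests on the shape being constant on
each component, whereas the tree associated to a word changes as the word moves
through a component of the crystal graph.

The aim of this paper is to extend the theorem of Cain and Malheiro to the
crystal graph, and from their two shapes to all shapes compatible with
restriction to intervals. The sylvester and Baxter shapes turn out to give the
same congruence, which is strictly finer than the intersection of the plactic
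and Baxter congruences. The factor monoid is here called the \emph{twin plactic
monoid}. Like the other monoids in the table, it has three equivalent
definitions (Theorems~\ref{thm:presentation} and~\ref{thm:main}):
\begin{itemize}
\item[1.] \textit{Defining relations}: $xady = xday$ whenever $xad = xda$ and
$ady = day$ both hold in the plactic monoid. Here $a,d$ are symbols and $x,y$
are words.
\item[2.] \textit{Insertion}: run Schensted's algorithm from each end of the
word, and write in each new cell the symbol whose insertion created it. Words
are identified when they yield the same two fillings.
\item[3.] \textit{Crystals}: words are identified when they correspond under an
isomorphism of crystal components that preserves sylvester shapes;
equivalently, under one that preserves Baxter shapes; equivalently, under one
that applies a fixed permutation of positions to every word.
\end{itemize}

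Section~\ref{sec:shapes} explains why two different shapes give one monoid.
Among the refinements of the plactic congruence that are compatible with the
Kashiwara operators and with restriction to intervals, there is a greatest
proper one, and it is the twin plactic congruence
(Theorem~\ref{thm:dichotomy}). That section also settles a variant of the
question, suggested in \cite[\S~8.3]{cm_trees}, in which shapes must be
invariant under the Kashiwara operators (Theorem~\ref{thm:three}).

Work subsequent to \cite{cm_trees} has extended quasi-crystals to other root
systems \cite{cgm} and has studied how they are arranged inside crystals
\cite{maasgariepy,cmrr,bdms}, but does not appear to treat this question. The
closest precedents concern special isomorphisms that permute positions: the
crystal structure on tableaux is independent of the choice of an admissible
reading \cite[\S~7.3]{hongkang}, and Kim, Lee, and Oh \cite{klo} classify, up
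to descent-preserving isomorphism, the weak order intervals formed by readings
of standard skew tableaux.

\section{Preliminaries and notation}

Notation mostly follows \cite{cm_trees}. Thus $\aA = \{1<2<\cdots\}$ and
$\aA_n = \{1,\ldots,n\}$, and $\wt(u)$ and $\std(u)$ are the weight and
standardization of $u \in \aA^*$. The $p$-th symbol of $u$ is $u_p$, and $u|_I$
is the subsequence formed by the symbols in an interval $I$. The tableau and
recording tableau computed by Schensted's row insertion are $\PP(u)$ and
$\QQ(u)$, so that $u \pc v$ means $\PP(u) = \PP(v)$. Since the word `shape' is
needed elsewhere, the Young diagram underlying $\PP(u)$ is called the
\emph{diagram} of $u$ and is denoted $\lambda(u)$.

If $\wt(u) = \wt(v)$, the \emph{matching} of $u$ with $v$ is the permutation
that sends the position of the $k$-th symbol $a$ in $u$ to the position of the
$k$-th symbol $a$ in $v$, for all $a$ and $k$. It is also the matching of
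$\std(u)$ with $\std(v)$. An \emph{exchange} at $p$ replaces $xady$ by $xday$,
where $a$ and $d$ are distinct symbols and $|xa| = p$; its matching is the
transposition of $p$ and $p+1$.

A congruence $\equiv$ on $\aA^*$ is \emph{compatible with standardization} if
\[
u \equiv v \iff \wt(u) = \wt(v) \text{ and } \std(u) \equiv \std(v).
\]
Following \cite{priez}, it is \emph{good} if, in addition, $u \equiv v$ implies
$u|_I \equiv v|_I$ for every interval $I$. The plactic congruence is good, as
are the following three.
\begin{itemize}
\item $u \equiv_\hypo v$ if and only if $\wt(u) = \wt(v)$ and, for each $i$,
the symbols $i$ and $i+1$ appear in the same order in $\std(u)$ and $\std(v)$
\cite{novelli}. This congruence contains $\pc$.
\item $\equiv_\sylv$ is generated by the exchanges $xady \leftrightarrow xday$
in which $a<d$ and $y$ contains a symbol in $[a,d)$ \cite{hnt}.
\item $\equiv_\baxt$ is generated by those in which, furthermore, $x$ contains
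a symbol in $(a,d]$ \cite{giraudo}.
\end{itemize}
The \emph{sylvester shape} $\sigma_\sylv(u)$ is the unlabelled tree underlying
the right strict binary search tree of $u$, and the \emph{Baxter shape}
$\sigma_\baxt(u)$ is the corresponding pair of twin binary trees. All that is
needed about them is that words of equal weight have the same sylvester
(respectively, Baxter) shape if and only if they are related by $\equiv_\sylv$
(respectively, $\equiv_\baxt$) \cite[Corollaries~4.11 and~4.14]{cm_trees}.

To apply a Kashiwara operator $\ke_i$ or $\kf_i$, regard each $i+1$ as an
opening bracket and each $i$ as a closing bracket. The \emph{unbracketed}
symbols, those without a partner, form a subsequence $i^s(i+1)^t$. The operator
$\kf_i$ changes the last unbracketed $i$ to $i+1$, and $\ke_i$ changes the
first unbracketed $i+1$ to $i$; each is undefined if there is no such symbol.
The crystal graph has an edge $w \to \kf_i(w)$ labelled by $i$ whenever
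$\kf_i(w)$ is defined. Its component containing $u$ is $\Gamma(u)$, and
`isomorphism' always means an isomorphism of labelled digraphs. The following
facts are standard; see \cite[chs.~1--5 and App.~A]{fulton},
\cite[ch.~5]{lothaire}, and \cite[\S~3.1]{cm_trees}.
\begin{itemize}
\item[F1] The map $u \mapsto (\PP(u),\QQ(u))$ is a bijection onto pairs
consisting of a tableau and a standard tableau with the same diagram. One has
$\QQ(\std(u)) = \QQ(u)$, and $\QQ(u)$ determines
$\Des(u) = \{p : u_p > u_{p+1}\}$. The row readings of the tableaux with a
given diagram form one fibre of $\QQ$.
\item[F2] For $u \in \aA_n^*$, obtain $u^\#$ by reversing $u$ and replacing
each $a$ by $n+1-a$. This involution preserves $\pc$ and diagrams, and
$\QQ(u^\#)$ is the evacuation $\evac \QQ(u)$.
\item[F3] Standard words have the same recording tableau if and only if they
are connected by \emph{dual Knuth moves}. Such a move rearranges the symbols of
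a three-element interval $I$ so that $\std(w|_I)$ changes from $132$ to $231$,
or from $312$ to $213$, or conversely.
\item[F4] The components of the crystal graph are the fibres of $\QQ$. There is
an isomorphism $\Gamma(u) \to \Gamma(v)$ sending $u$ to $v$ if and only if
$u \pc v$. It is then unique, and is denoted $\theta_{u,v}$.
\item[F5] Each component contains a unique \emph{highest-weight} word, on which
no $\ke_i$ is defined. The diagram of a highest-weight word is its weight, and
its suffixes are highest-weight.
\item[F6] A Kashiwara operator $g$ either leaves a given factor $u$ of a word
unchanged or replaces it by $g(u)$. If $u \pc v$ and $g(xuy)$ is defined, then
so is $g(xvy)$, and either $g$ makes the same change to $x$ or $y$ in both
words, or it yields $x\,g(u)\,y$ and $x\,g(v)\,y$, where $g(u) \pc g(v)$.
\end{itemize}

Every isomorphism $\theta$ between components satisfies
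\begin{equation}\label{eq:std}
\theta(\std(w)) = \std(\theta(w)),
\end{equation}
since both sides have tableau $\PP(\std(w))$ and recording tableau
$\QQ(\theta(w))$. If $\lambda(u)$ has at most $n$ rows, let $\Gamma_n(u)$ be
the subgraph of $\Gamma(u)$ induced by the words over $\aA_n$. It is connected,
since the operators $\ke_i$ lead from any of its words to the highest-weight
word.

\section{Twin fillings and the twin plactic monoid}

This section defines the monoid by insertion and finds a presentation for it
(approaches~2 and~1 in the introduction).

\subsection{Fillings and insertion}

Let $u = u_1\cdots u_N$. The \emph{left cell} $\ell_u(p)$ and the \emph{right
cell} $\rho_u(p)$ of a position $p$ are the unique cells of, respectively,
\[
\lambda(u_1\cdots u_p) \setminus \lambda(u_1\cdots u_{p-1})
\quad\text{and}\quad
\lambda(u_p\cdots u_N) \setminus \lambda(u_{p+1}\cdots u_N).
\]
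These are the cells that $u_p$ creates when $\PP(u)$ is computed by row
insertion from left to right and by column insertion from right to left. Both
$\ell_u$ and $\rho_u$ are bijections from $\{1,\ldots,N\}$ to $\lambda(u)$. By
F2, they are recorded by $\QQ(u)$ and $\evac\QQ(u)$, so they depend only on the
component $\Gamma(u)$. In particular, they are unchanged by standardization.

The \emph{left filling} $\LL(u)$ is obtained by writing $u_p$ in the cell
$\ell_u(p)$ for every $p$, and the \emph{right filling} $\RR(u)$ by writing
$u_p$ in the cell $\rho_u(p)$. For example, if $u = 5451761524$, then $\PP(u)$,
$\LL(u)$, and $\RR(u)$ are
\[
\begin{matrix} 1&1&2&4\\ 4&5&5\\ 5&6\\ 7 \end{matrix}
\qquad\qquad
\begin{matrix} 5&5&7&4\\ 4&6&5\\ 1&1\\ 2 \end{matrix}
\qquad\qquad
\begin{matrix} 4&2&1&1\\ 5&5&4\\ 6&5\\ 7 \end{matrix}
\]
Define
\[
u \tc v \iff \LL(u) = \LL(v) \text{ and } \RR(u) = \RR(v).
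\]

Suppose $u$ has no repeated symbols. When $u_p$ is row-inserted into
$\PP(u_1\cdots u_{p-1})$, let $z_1<\cdots<z_k$ be the symbols that enter rows
$1,\ldots,k$, where row $k$ contains the new cell, and let $z_{k+1} = \infty$.
The \emph{left trail} of $u_p$ in $u$ is
\[
\bigcup_{j=1}^k \{j\} \times [z_j,z_{j+1}].
\]
(These intervals are segments of Viennot's shadow lines \cite{viennot}.) The
\emph{right trail} of $u_p$ is the left trail of the corresponding symbol of
$u^\#$.

\begin{lemma}\label{lem:commute}
Let $x \in \aA^*$ and let $a,d$ be distinct symbols. The following are
equivalent:
\begin{enumerate}
\item inserting $a$ into $\PP(x)$ and inserting $d$ into $\PP(x)$ create
different cells;
\item $xad \pc xda$.
\end{enumerate}
When they hold, each of $a$ and $d$ has the same left cell in $xad$ as in
$xda$. If $xad$ has no repeated symbols, they are also equivalent to:
\begin{enumerate}
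\item[(3)] the left trails of $a$ and $d$ in $xad$ are disjoint;
\end{enumerate}
and when they hold, each of $a$ and $d$ has the same left trail in $xad$ as in
$xda$.
\end{lemma}

\begin{proof}
Since $a \neq d$, the words $\std(xad)$ and $\std(xda)$ differ by exchanging
their last two symbols. So assume that there are no repeated symbols.

Consider inserting symbols $b<c$, in either order, into a single row. Let $b'$
and $c'$ be the least entries of the row exceeding $b$ and $c$, or $\infty$
where there is none.

If $b' \neq c'$, then $b<b'<c<c'$. In either order, $b$ bumps $b'$ and $c$
bumps $c'$ (or is appended, if $c' = \infty$). The resulting row is the same,
and the intervals $[b,b']$ and $[c,c']$ are disjoint.

If $b' = c'$, say that there is a \emph{collision}. When $b$ is inserted first,
the resulting row contains $c$, and $c$ lies in the interval $[b,b']$
contributed by $b$. When $c$ is inserted first, $b$ bumps it out of the row and
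contributes $[b,c]$. So the two orders give different rows, and in both orders
the intervals contributed by $b$ and $c$ meet.

Now follow the insertions of $a$ and $d$ down the rows of $\PP(x)$. So long as
there is no collision and both symbols bump, each passes on to the next row the
symbol that it would pass on if inserted alone. An empty row gives a collision,
so this ends in one of two ways. If there is a collision, then the two single
insertions end in the same cell, and (1), (2), and (3) all fail. Otherwise one
symbol is appended to a row without a collision and the other continues alone.
Then (1), (2), and (3) all hold, and cells and trails are independent of the
order of insertion.
\end{proof}

The exchange $xady \leftrightarrow xday$ is \emph{left-admissible} if
$xad \pc xda$, \emph{right-admissible} if $ady \pc day$, and \emph{admissible}
if it is both. These properties are unaffected by standardization.

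\begin{proposition}\label{prop:left}
One has $\LL(u) = \LL(v)$ if and only if $u$ and $v$ are connected by
left-admissible exchanges. In this case, if $\pi$ is the matching of $u$ with
$v$ and $\pi(p) > \pi(p+1)$, then the exchange at $p$ in $u$ is
left-admissible. The same statements hold for $\RR$ and right-admissible
exchanges.
\end{proposition}

\begin{proof}
By F2 it suffices to consider $\LL$. A left-admissible exchange preserves the
left cells of the two exchanged symbols by Lemma~\ref{lem:commute}, and every
other symbol is inserted into the same tableau as before. So it preserves
$\LL$. For standard words it preserves all left trails, for the same reason.

Suppose $\LL(u) = \LL(v)$ and $u \neq v$. Let $x$ be the longest common prefix
of $u$ and $v$, let $d$ be the next symbol of $v$, and let $\gamma$ be its left
cell. In $u$, the cell $\gamma$ is created by a later symbol $d$. Write
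$u = xa_1\cdots a_kdy$ accordingly, where $k \geq 1$. No $a_j$ has left cell
$\gamma$.

Suppose that inserting $d$ into $\PP(xa_1\cdots a_{j-1})$ creates $\gamma$, as
it does for $j=1$. Inserting $a_j$ creates a different cell. So $a_j \neq d$,
and Lemma~\ref{lem:commute} shows that
\[
xa_1\cdots a_{j-1}a_jd \pc xa_1\cdots a_{j-1}da_j
\]
and that inserting $d$ into $\PP(xa_1\cdots a_j)$ creates $\gamma$. By
induction this holds for all $j \leq k$. Thus $k$ left-admissible exchanges
transform $u$ into $xda_1\cdots a_ky$, which has a longer common prefix with
$v$. Repeating the process leads to $v$.

Finally, standardize all the words in this sequence of exchanges. If
$\pi(p)>\pi(p+1)$, then the symbols in positions $p$ and $p+1$ of $\std(u)$
appear in the opposite order in $\std(v)$, and so are exchanged at some step.
Their left trails are disjoint at that step, and hence in $\std(u)$. By
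Lemma~\ref{lem:commute}, the exchange at $p$ in $u$ is left-admissible.
\end{proof}

\subsection{Defining relations}

\begin{theorem}\label{thm:presentation}
One has $u \tc v$ if and only if $u$ and $v$ are connected by admissible
exchanges. Hence $\tc$ is the congruence generated by
\[
\mathcal{R}_\twin = \{\,(xady,xday) : a<d,\ xad \pc xda,\ ady \pc day\,\}.
\]
\end{theorem}

\begin{proof}
Admissible exchanges preserve both fillings. Conversely, let $u \tc v$, with
matching $\pi$. If $u \neq v$, choose $p$ with $\pi(p)>\pi(p+1)$. The exchange
at $p$ in $u$ is admissible by Proposition~\ref{prop:left}, and it reduces the
number of inversions of the matching. The first claim follows by induction. The
second follows because an admissible exchange remains admissible when words are
adjoined on either side.
\end{proof}

The \emph{twin plactic monoid} is $\twin = \aA^*/{\tc}$, and its submonoid of
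rank $n$ is $\twin_n = \aA_n^*/{\tc}$. The shortest defining relations are
$badc = bdac$ for $a<b\leq c<d$ and $cadb = cdab$ for $a\leq b<c\leq d$.

\begin{corollary}\label{cor:good}
The congruence $\tc$ is good and is contained in both $\pc$ and $\equiv_\baxt$.
\end{corollary}

\begin{proof}
Containment in $\pc$ is clear. Let $a<d$. The last two symbols of $\std(xad)$
are consecutive integers precisely when $x$ has no symbol in $(a,d]$. So
$xad \equiv_\hypo xda$ if and only if $x$ has a symbol in $(a,d]$. Similarly,
$ady \equiv_\hypo day$ if and only if $y$ has a symbol in $[a,d)$. Since
${\pc} \subseteq {\equiv_\hypo}$, every admissible exchange is one of those
that generate $\equiv_\baxt$.

The standardization of an admissible exchange is admissible, and its
restriction to an interval is admissible or trivial. Finally, $\LL(u)$ and
$\RR(u)$ can be recovered from $\LL(\std(u))$, $\RR(\std(u))$, and $\wt(u)$. So
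$\tc$ is good.
\end{proof}

This proof shows that replacing $\pc$ by $\equiv_\hypo$ in $\mathcal{R}_\twin$
gives a presentation of the Baxter monoid. In this sense $\twin$ is to $\plac$
as $\baxt$ is to $\hypo$.

\section{Crystallizing the twin plactic monoid}

\subsection{Rigid isomorphisms}

Let $\theta$ be an isomorphism between components, and write $\pi_w$ for the
matching of $w$ with $\theta(w)$. Call $\theta$ \emph{rigid} if $\pi_w$ does
not depend on $w$. By \eqref{eq:std},
\begin{equation}\label{eq:pistd}
\pi_w = \pi_{\std(w)}.
\end{equation}
The \emph{index} of an edge $w \to \kf_i(w)$ is $k$ if $\kf_i$ changes the
$k$-th symbol $i$ of $w$, counting from the left. For example, the edges
$121 \to 221$ and $211 \to 212$ correspond under $\theta_{121,211}$, but have
indices $1$ and $2$.

\begin{lemma}\label{lem:transport}
If $u \tc v$, then $\theta_{u,v}$ is rigid and $\theta_{u,v}(w) \tc w$ for all
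$w \in \Gamma(u)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:presentation}, one may assume that $u = xady$ and
$v = xday$ differ by an admissible exchange. It suffices to show that if a
Kashiwara operator $g$ is defined on $u$, then $g(u)$ and $g(v)$ differ by an
admissible exchange at the same position.

By F6 applied to $xad \pc xda$, the words $g(u)$ and $g(v)$ have a common
suffix of length $|y|$, and the complementary prefixes are $\pc$-related. By F6
applied to $ady \pc day$, they have a common prefix of length $|x|$, and the
complementary suffixes are $\pc$-related. They have the same weight, and they
are distinct since $g$ is injective. So they differ by exchanging the two
remaining symbols, and this exchange is admissible.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $u \pc v$, let $\theta = \theta_{u,v}$, and suppose $\lambda(u)$ has at
most $n$ rows. The following are equivalent:
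\begin{enumerate}
\item $u \tc v$;
\item $\theta$ is rigid;
\item $\theta$ preserves the index of every edge of $\Gamma_n(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport}, (1) implies (2). If $\theta$ is rigid with
matching $\pi$ and $\kf_i$ changes position $p$ of $w$, then it changes
position $\pi(p)$ of $\theta(w)$. So (2) implies (3).

Assume (3). Consider an edge $w \to \kf_i(w)$ of $\Gamma_n(u)$ with index $k$,
and let $s$ be the number of unbracketed symbols $i$ in $w$. The changed symbol
is not enclosed by any pair of brackets. To its left are $s-1$ unbracketed
symbols $i$ and no unbracketed symbol $i+1$, and so exactly $k-s$ symbols
$i+1$. Thus $\kf_i$ turns the $k$-th symbol $i$ into the $(k-s+1)$-th symbol
$i+1$. The same is true in $\theta(w)$, with the same $k$ and $s$. Hence
$\pi_{\kf_i(w)} = \pi_w$, and so $\pi_w$ has a constant value $\pi$ on
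$\Gamma_n(u)$.

Let $h$ be the highest-weight word of $\Gamma(u)$. By F5, the $k$-th symbol $a$
from the right in $h$ has its right cell in row $a$ and column $k$. The same
holds in $\theta(h)$, so $\rho_{\theta(h)}\pi = \rho_h$. Now choose a word $l$
in the finite graph $\Gamma_n(u)$ on which none of $\kf_1,\ldots,\kf_{n-1}$ is
defined. Then $l^\#$ and $\theta(l)^\#$ are highest-weight, and the same
argument gives $\ell_{\theta(l)}\pi = \ell_l$. Left cells depend only on the
component, so $\ell_{\theta(h)}\pi = \ell_h$. Since
$\theta(h)_{\pi(p)} = h_p$ for all $p$, the words $h$ and $\theta(h)$ have the
same two fillings. Lemma~\ref{lem:transport}, applied to $h \tc \theta(h)$,
gives $u \tc v$.
\end{proof}

\begin{corollary}\label{cor:rectangle}
If $\lambda(u)$ is a rectangle and $u \pc v$, then $u \tc v$.
\end{corollary}

\begin{proof}
If the rectangle has $n$ rows, then it is the diagram of only one tableau over
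$\aA_n$, so $\Gamma_n(u)$ has one vertex and no edges.
\end{proof}

\subsection{Definition by crystals}

The next lemma shows that, given one spare symbol, the sylvester shape detects
the index of an edge.

\begin{lemma}\label{lem:spare}
Let $u \pc v$, let $\theta = \theta_{u,v}$, and suppose $\lambda(u)$ has at
most $n$ rows. If $\theta(w) \equiv_\sylv w$ for all $w \in \Gamma_{n+1}(u)$,
then $\theta$ preserves the index of every edge of $\Gamma_n(u)$.
\end{lemma}

\begin{proof}
Let $\tau_i(w)$ be the number of symbols $i+1$ in $w$ that have no symbol $i$
to their right; such symbols are unbracketed. A generating exchange of
$\equiv_\sylv$ interchanges $i$ and $i+1$ only when another $i$ lies to their
right. So $\tau_i$ is constant on sylvester classes.

Let $w \to \kf_i(w)$ be an edge of $\Gamma_n(u)$ and let $z = \theta(w)$. Say
$\kf_i$ changes position $p$ of $w$ and position $q$ of $z$. Let $m$ and $m'$
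be the numbers of symbols $i$ to the right of these positions in $w$ and $z$.
Since $\wt(w) = \wt(z)$, the aim is to prove $m = m'$. Suppose not; by
symmetry, assume $m<m'$. Both words have the same number $t$ of unbracketed
symbols $i+1$. So there are $t+m$ symbols $i+1$ to the right of $p$ in $w$, and
$t+m'$ to the right of $q$ in $z$.

Apply the following operators to both words. Throughout, they remain words over
$\aA_{n+1}$ that correspond under $\theta$.

First apply $\kf_n,\kf_{n-1},\ldots,\kf_{i+2}$ in turn, each as many times as
possible. This increases by $1$ every symbol greater than $i+1$, and so leaves
no symbol $i+2$.

Next apply $\kf_{i+1}^{\,t+m}$, which changes the last $t+m$ symbols $i+1$ to
$i+2$. In the first word, there are now $m$ symbols $i$ and no symbol $i+1$ to
the right of $p$, and every $i+1$ to the left of $p$ is still bracketed with an
$i$. So $\ke_i$ is undefined on the first word, and hence on the second. In the
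second word, the $m'-m$ symbols $i+1$ remaining to the right of $q$ are
therefore all bracketed. So to the right of $q$ there are $m'-m>0$ bracketed
and $m$ unbracketed symbols $i$.

Finally apply $\kf_i^{\,m+1}$. Both words now have exactly $m+1$ unbracketed
symbols $i+1$, of which the leftmost are at $p$ and $q$ respectively. In the
first word there is no $i$ to the right of $p$, so $\tau_i = m+1$. In the
second there is an $i$ to the right of $q$, so $\tau_i \leq m$. This
contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{thm:main}
For $u,v \in \aA^*$, the following are equivalent:
\begin{enumerate}
\item $u \tc v$;
\item $\theta_{u,v}$ exists and preserves the Baxter shape of every word;
\item $\theta_{u,v}$ exists and preserves the sylvester shape of every word;
\item $\theta_{u,v}$ exists and preserves the index of every edge;
\item $\theta_{u,v}$ exists and applies one fixed permutation of positions to
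every word.
\end{enumerate}
If $\lambda(u)$ has $r$ rows, then in \textup{(2)} and \textup{(3)} it suffices
to consider words over $\aA_{r+1}$. For no $r \geq 2$ does it always suffice to
consider words over $\aA_r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transport} and Corollary~\ref{cor:good}, (1) implies (2).
Since ${\equiv_\baxt} \subseteq {\equiv_\sylv}$, (2) implies (3), word by word.
If (3) holds for words over $\aA_{r+1}$, then (1) follows from
Lemma~\ref{lem:spare} and Proposition~\ref{prop:rigid} with $n=r$.
Proposition~\ref{prop:rigid} also shows that (1) is equivalent to (4) and
implies (5). If (5) holds, the fixed permutation equals $\pi_w$ for every
standard $w \in \Gamma(u)$. So $\theta_{u,v}$ is rigid by \eqref{eq:pistd}, and
(1) holds.

For the last claim, let $C = r(r-1)\cdots 1$ and consider
\[
u = C\,121\,C, \qquad v = C\,211\,C.
\]
Then $u \pc v$ and $\lambda(u)$ has $r$ rows. For $i<r$, the symbols $i+1$ and
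$i$ of each copy of $C$ are bracketed together. So corresponding words of
$\Gamma_r(u)$ and $\Gamma_r(v)$ have the form $CzC$ and $Cz'C$, where $z$ and
$z'$ are words over $\aA_r$ of the same weight. They are $\equiv_\baxt$-related,
since $C$ contains every symbol of $\aA_r$. But the second cell of the first
row contains $1$ in $\LL(u)$ and $2$ in $\LL(v)$, so $u \not\tc v$.
\end{proof}

The same example shows that $\tc$ is strictly contained in
${\pc} \cap {\equiv_\baxt}$.

\subsection{The Robinson--Schensted correspondence}

For a standard tableau $S$ with $N$ cells, let $\psi_S$ be the permutation of
its diagram that sends the cell containing $p$ in $S$ to the cell containing
$N+1-p$ in $\evac S$. The \emph{type} of a word $u$ is
$\psi_{\QQ(u)} = \rho_u\ell_u^{-1}$.

\begin{theorem}\label{thm:type}
One has $u \tc v$ if and only if $\PP(u) = \PP(v)$ and $u$ and $v$ have the
same type.
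\end{theorem}

\begin{proof}
An admissible exchange preserves $\PP$ and composes both $\ell_u$ and $\rho_u$
on the right with the same transposition, so it preserves the type. Conversely,
suppose $u \pc v$ and both have type $\psi$. Let $h$ and
$h' = \theta_{u,v}(h)$ be the highest-weight words of their components; these
also have type $\psi$. By F5, row $a$ of both $\RR(h)$ and $\RR(h')$ consists
of symbols $a$. Regarding fillings as functions on cells,
\[
\LL(h) = \RR(h)\psi = \RR(h')\psi = \LL(h').
\]
So $h \tc h'$, and $u \tc v$ by Lemma~\ref{lem:transport}.
\end{proof}

Thus, under the Robinson--Schensted correspondence, a $\tc$-class is obtained
by fixing the tableau and letting the recording tableau $S$ range over a fibre
of $S \mapsto \psi_S$. Like Baxter classes, these classes are sets of linear
extensions.

\begin{corollary}
Let $u$ be standard. Let $\prec$ be the partial order on its symbols generated
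by setting $u_p \prec u_q$ whenever $p<q$ and the left trails or the right
trails of $u_p$ and $u_q$ meet. Then the $\tc$-class of $u$ is the set of
linear extensions of $\prec$.
\end{corollary}

\begin{proof}
Admissible exchanges preserve all trails, and hence $\prec$. By
Lemma~\ref{lem:commute}, they are precisely the exchanges of adjacent
$\prec$-incomparable symbols. Such exchanges connect all linear extensions of a
finite partial order.
\end{proof}

\subsection{Counting factorizations}

The following is the counterpart of \cite[Theorems~6.8 and~7.8]{cm_trees}, and
is proved by the same method.

\begin{theorem}
The number of factorizations of an element of $\twin$ of type $\psi$ into an
element of type $\psi'$ followed by an element of type $\psi''$ depends only on
$\psi$, $\psi'$, and $\psi''$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transport}, the Kashiwara operators act on $\tc$-classes, and
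they preserve types. If $w \tc xy$ and $\kf_i(w)$ is defined, then $\kf_i(xy)$
is $\kf_i(x)y$ or $x\kf_i(y)$, and by F6 the choice depends only on the classes
of $x$ and $y$. This gives a map from the factorizations of $w$ to those of
$\kf_i(w)$, and $\ke_i$ gives its inverse. So the number of factorizations is
constant on $\Gamma(w)$. By Theorem~\ref{thm:type} and F1, every element with
the same type as $w$ has a representative in $\Gamma(w)$.
\end{proof}

\subsection{Identities and finite presentability}

The sylvester and Baxter monoids satisfy non-trivial identities
\cite[Theorems~6.9 and~7.9]{cm_trees}. Here the analogy ends.

\begin{proposition}
Two words over $\aA_2$ are $\tc$-related if and only if they have the same
length and the same unbracketed symbols in the same positions. For $n \geq 2$,
the monoid $\twin_n$ satisfies no non-trivial identity and is not finitely
presented.
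\end{proposition}

\begin{proof}
Words over $\aA_2$ are $\pc$-related if and only if they have the same length
and the same sequence of unbracketed symbols. The graph $\Gamma_2(u)$ is a
path, along which the set of unbracketed positions is constant. If the $s$-th
unbracketed position is $s+2m$, then the edge that changes it has index $s+m$.
The first claim now follows from Proposition~\ref{prop:rigid}.

Consequently $1$ and $21$ generate a free submonoid of rank $2$, so no
non-trivial identity holds.

Call a word over $\aA_2$ \emph{balanced} if it has no unbracketed symbols. Let
$z$ be non-empty and balanced. Replacing a proper factor of $2z1$ by a
$\tc$-related word amounts to replacing some proper balanced factors by
balanced words of the same lengths. These factors lie within $z$, because the
first and last symbols of $2z1$ are bracketed together. So the result is $2z'1$
with $z'$ balanced. But $2z1 \tc z21$, and $z21$ is not of this form. Hence
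every presentation on the generators $\aA_n$ has relations of unbounded length.
Finite presentability does not depend on the choice of a finite generating set.
\end{proof}

\section{Crystals with abstract shapes}\label{sec:shapes}

Recall from \cite[\S~5]{cm_trees} that an \emph{abstract shape} is a map
$\sigma$ defined on $\aA^*$ such that:
\begin{itemize}
\item[S1] $\sigma(u) = \sigma(\std(u))$;
\item[S2] if $\wt(u) = \wt(v)$ and $\sigma(u) = \sigma(v)$, then
$\sigma(ua) = \sigma(va)$ and $\sigma(au) = \sigma(av)$ for all $a \in \aA$.
\end{itemize}
Write $u \equiv_\sigma v$ if $\wt(u) = \wt(v)$ and $\sigma(u) = \sigma(v)$.
This is a congruence compatible with standardization. Every such congruence
arises in this way: take $\sigma(u)$ to be the class of $\std(u)$. Call
$\sigma$ \emph{good} if $\equiv_\sigma$ is good.

The relation $\sim_\sigma$ defined by $\sigma$-preserving isomorphisms of
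quasi-crystal components is ${\equiv_\hypo} \cap {\equiv_\sigma}$
\cite[Proposition~3.7 and \S~5]{cm_trees}. Its analogue for the crystal graph
is
\[
u \approx_\sigma v \iff u \pc v \text{ and }
\sigma(\theta_{u,v}(w)) = \sigma(w) \text{ for all } w \in \Gamma(u).
\]
A \emph{crystal congruence} (compare \cite{meha}) is a congruence
${\equiv} \subseteq {\pc}$ such that $u \equiv v$ implies $g(u) \equiv g(v)$
for every Kashiwara operator $g$ defined on $u$.

\begin{proposition}\label{prop:crystalcong}
For every abstract shape $\sigma$, the relation $\approx_\sigma$ is the
greatest crystal congruence contained in $\equiv_\sigma$. Every crystal
congruence equals both $\equiv_\sigma$ and $\approx_\sigma$ for some abstract
shape $\sigma$.
\end{proposition}

\begin{proof}
Let $u \approx_\sigma v$. By F6, corresponding words of $\Gamma(xuy)$ and
$\Gamma(xvy)$ have the form $x'wy'$ and $x'\theta_{u,v}(w)y'$ with
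$w \in \Gamma(u)$, and so are $\equiv_\sigma$-related. Thus $\approx_\sigma$ is
a congruence, and the rest of the first claim is immediate from the
definitions.

Let $\equiv$ be a crystal congruence. If $u \pc v$, then by \eqref{eq:std} some
sequence of Kashiwara operators takes $u$ to $\std(u)$ and $v$ to $\std(v)$. So
$u \equiv v$ if and only if $\std(u) \equiv \std(v)$. Since $\pc$ is compatible
with standardization, so is $\equiv$. Hence $\equiv$ is $\equiv_\sigma$ for
some $\sigma$, and it equals $\approx_\sigma$ by the first claim.
\end{proof}

\subsection{Good shapes}

The proof of the next lemma uses the known expression of a dual Knuth move as a
composite of four Kashiwara operators; see \cite{assaf}.

\begin{lemma}\label{lem:knuth}
Let $\equiv$ be a good congruence. Suppose some isomorphism $\theta$ between
components is not rigid and satisfies $\theta(w) \equiv w$ for all $w$ in its
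domain. Then ${\pc} \subseteq {\equiv}$.
\end{lemma}

\begin{proof}
By \eqref{eq:pistd} and F3, there are standard words $w$ and $w'$ in the domain
of $\theta$ that differ by a dual Knuth move on an interval
$I = \{i,i+1,i+2\}$ and have $\pi_w \neq \pi_{w'}$. Assume that $\std(w|_I)$ is
$132$ or $312$, interchanging $w$ and $w'$ if necessary. Applying $\ke_1$,
$\ke_2$, $\kf_1$, $\kf_2$ in turn gives
\[
132 \mapsto 131 \mapsto 121 \mapsto 221 \mapsto 231, \qquad
312 \mapsto 311 \mapsto 211 \mapsto 212 \mapsto 213.
\]
So $w' = G(w)$, where $G = \kf_{i+1}\kf_i\ke_{i+1}\ke_i$, and therefore
$\theta(w') = G(\theta(w))$.

Since $\theta(w)|_I \pc w|_I$, the word $\std(\theta(w)|_I)$ is also $132$ or
$312$. If it were equal to $\std(w|_I)$, then $G$ would interchange the same
two symbols in $w$ and in $\theta(w)$, giving $\pi_w = \pi_{w'}$. So
restricting $w \equiv \theta(w)$ to $I$ and standardizing gives
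$132 \equiv 312$, and doing the same to $w' \equiv \theta(w')$ gives
$231 \equiv 213$. By compatibility with standardization, $\equiv$ contains all
the Knuth relations $acb = cab$ for $a \leq b<c$ and $bac = bca$ for
$a<b\leq c$, and these generate $\pc$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\sigma$ be a good abstract shape.
\begin{enumerate}
\item If $\aA^*/{\equiv_\sigma}$ is commutative, then $\sim_\sigma$ is
$\equiv_\hypo$. Otherwise, $\sim_\sigma$ is $\equiv_\sigma$.
\item If ${\pc} \subseteq {\equiv_\sigma}$, then $\approx_\sigma$ is $\pc$.
Otherwise, ${\approx_\sigma} \subseteq {\tc}$, with equality if and only if
${\tc} \subseteq {\equiv_\sigma}$.
\end{enumerate}
In particular, $\tc$ is the greatest good crystal congruence other than $\pc$.
\end{theorem}

\begin{proof}
(1) If $12 \equiv_\sigma 21$, then $ab \equiv_\sigma ba$ for all symbols $a,b$,
so $\equiv_\sigma$ is equality of weight. Otherwise, restriction to the
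intervals $\{i,i+1\}$ shows that $\equiv_\sigma$-related standard words are
$\equiv_\hypo$-related, so ${\equiv_\sigma} \subseteq {\equiv_\hypo}$.

(2) The first claim is clear. If ${\pc} \not\subseteq {\equiv_\sigma}$, then
every $\sigma$-preserving isomorphism is rigid by Lemma~\ref{lem:knuth}, so
${\approx_\sigma} \subseteq {\tc}$ by Proposition~\ref{prop:rigid}. By
Corollary~\ref{cor:good} and Lemma~\ref{lem:transport}, $\tc$ is a good crystal
congruence. It is not $\pc$, since $132 \not\tc 312$. The remaining claims
follow from Proposition~\ref{prop:crystalcong}.
\end{proof}

For $\sigma_\sylv$ and $\sigma_\baxt$, the elementary part~(1) recovers
\cite[Propositions~6.2 and~7.2]{cm_trees}, and part~(2) gives a second proof
that conditions (1)--(3) of Theorem~\ref{thm:main} are equivalent. The
inclusion in part~(2) cannot be sharpened to a countable list of cases.

\begin{proposition}
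As $\sigma$ ranges over good abstract shapes, there are continuum many distinct
congruences $\approx_\sigma$.
\end{proposition}

\begin{proof}
For $k \geq 2$, let
\[
s_k = 3^{k-1}\,2\,1\,3\,2^{k-1}\,1^{k-1}, \qquad
t_k = 3^{k-1}\,2\,3\,1\,2^{k-1}\,1^{k-1}.
\]
These words and $3^k2^k1^k$ are highest-weight with weight $(k,k,k)$, so they
have the same rectangular tableau. By Corollary~\ref{cor:rectangle}, the
isomorphisms between their components are rigid. Thus $\theta_{s_k,t_k}$ is the
exchange at $k+1$. The isomorphism from $\Gamma(s_k)$ to $\Gamma(3^k2^k1^k)$
moves positions $k+1$ and $k+2$ to positions $2k+1$ and $k$. By F1, the latter
component consists of row readings of tableaux, in which these positions hold
the top left and bottom right entries. So for every $w \in \Gamma(s_k)$, the
symbol $w_{k+1}$ is least and the symbol $w_{k+2}$ is greatest in $w$.

For $K \subseteq \{2,3,\ldots\}$, let $\equiv_K$ be the congruence generated by
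the pairs $(w,\theta_{s_k,t_k}(w))$ with $k \in K$ and $w \in \Gamma(s_k)$. By
F6 it is a crystal congruence. An interval containing $w_{k+1}$ and $w_{k+2}$
contains every symbol of $w$, and on any other interval the two words of the
pair have equal restrictions. So by Proposition~\ref{prop:crystalcong},
$\equiv_K$ is $\approx_\sigma$ for a good abstract shape $\sigma$.

The only words over $\aA_3$ in $\Gamma(s_j)$ and $\Gamma(t_j)$ are $s_j$ and
$t_j$. No $t_j$ is a factor of $s_k$, which has no factor $31$. The only factor
$13$ of $s_k$ is followed by $2^{k-1}1$, so $s_j$ is a factor of $s_k$ only
when $j=k$. Hence $s_k \equiv_K t_k$ if and only if $k \in K$, and the
congruences $\equiv_K$ are distinct.
\end{proof}

\subsection{Shapes invariant under the Kashiwara operators}

Cain and Malheiro suggest that, for the crystal graph, S1 might be replaced by
the stronger requirement that $\sigma$ be constant on components
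\cite[\S~8.3]{cm_trees}. In combination with S2, this requirement leaves very
little freedom. Goodness is not assumed in the next result.

\begin{theorem}\label{thm:three}
As $\sigma$ ranges over the maps that satisfy \textup{S2} and are invariant
under the Kashiwara operators, there are exactly three congruences
$\approx_\sigma$. They relate distinct words $u$ and $v$ precisely when
$u \pc v$ and, respectively,
\begin{enumerate}
\item no further condition is imposed;
\item $|u| \geq 4$;
\item $|u| \geq 5$, or $|u| = 4$ and $\Des(u) \cap \{2\} = \Des(v) \cap \{2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Such a map $\sigma$ is an abstract shape, and $\approx_\sigma$ is
${\pc} \cap {\equiv_\sigma}$. This is determined by its restriction to standard
words. Increasing and decreasing standard words are alone in their plactic
classes. So it suffices to study $\equiv_\sigma$ on the set $M_N$ of
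non-monotone standard words of length $N$, for $N \geq 3$. By compatibility
with standardization, a relation between standard words can be applied to
factors having those standardizations.

The set $M_3$ is the union of $\{132,231\}$ and $\{213,312\}$. Each of these
lies in one component, and so in one class.

The words $w \in M_4$ with $w_2<w_3$ fall into four components:
\[
\{2134,3124,4123\},\ \{1243,1342,2341\},\ \{2143,3142\},\ \{3241,4132,4231\}.
\]
The relations of length $3$ give
$4123 \equiv_\sigma 2143 \equiv_\sigma 2341$ and $3142 \equiv_\sigma 4132$. So
all these words lie in one class. The same argument, with each symbol $a$
replaced by $5-a$, shows that the words $w \in M_4$ with $w_2>w_3$ lie in one
class.

Let $X_a^+$ (respectively, $X_a^-$) be the set of $w \in M_5$ that end in $a$,
have a non-monotone prefix of length $4$, and have $w_2<w_3$ (respectively,
$w_2>w_3$). Let $Y_b^+$ (respectively, $Y_b^-$) be the set of those that begin
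with $b$, have a non-monotone suffix of length $4$, and have $w_3<w_4$
(respectively, $w_3>w_4$). These sets cover $M_5$, and each lies in one class.
For $a \neq b$, the set $X_a^+$ meets $Y_b^-$ and the set $X_a^-$ meets
$Y_b^+$: arrange the middle three symbols so that the central one is greatest
or least. Also, $21354 \in X_4^+ \cap Y_2^+$. Hence $M_5$ lies in one class.

For $N \geq 6$, let $X_a$ consist of the words of $M_N$ that end in $a$ and
have a non-monotone prefix of length $N-1$, and define $Y_b$ dually. These sets
cover $M_N$, and by induction each lies in one class. Since $X_a$ meets $Y_b$
whenever $a \neq b$, the set $M_N$ lies in one class.

If $M_3$ lies in one class, then $\equiv_\sigma$ contains the Knuth relations
and case~(1) occurs. Otherwise, case~(2) or case~(3) occurs according as $M_4$
does or does not lie in one class.

For existence, let $\sigma(u) = \Des(u) \cap D_{|u|}$, which is constant on
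components by F1. For~(1), take every $D_N$ to be empty. For~(2), take
$D_N = \{1,2\}$ for $N \leq 3$ and $D_N$ empty otherwise. For~(3), alter this
by taking $D_4 = \{2\}$. Axiom~S2 holds because a word of length at most $2$ is
determined by its weight and descent set, and because, when $|u| = 3$, the set
$\Des(u)$ determines whether $2$ lies in $\Des(ua)$ and in $\Des(au)$. The
pairs $(132,312)$ and $(2134,2314)$ distinguish the three congruences.
\end{proof}

\section{Perspectives}

\subsection{Finite rank}

One can also consider weight- and shape-preserving isomorphisms between
components of the crystal graph on $\aA_n^*$. By Theorem~\ref{thm:main}, these
give $\tc$ on words whose diagrams have fewer than $n$ rows, but for
$n \geq 2$ they give a strictly coarser congruence on $\aA_n^*$ as a whole. As
in \cite[\S~3.1]{cm_trees}, the difference between finite and infinite rank is
caused by full columns. The coarser congruences are not described here.
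Isomorphisms that preserve weights and indices, on the other hand, give
$\twin_n$ for every $n$, by Proposition~\ref{prop:rigid}.

\subsection{Types}

By Theorem~\ref{thm:type}, an element of $\twin$ is a Young tableau together
with one of the permutations $\psi_S$ of its diagram. A rectangle has only one
such permutation. For a general diagram, it remains open to characterize them
without reference to a standard tableau $S$, and to count them.

\end{document}
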